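\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
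\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fib}{\mathrm{Fib}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\begin{document}
\title[Fusion categories with a small generator]{Classification of fusion categories generated by an object of dimension between $\sqrt3$ and $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An object $X$ of dimension less than two in a unitary fusion category determines a Dynkin diagram of type $ADE$. This diagram governs the alternating tensor products of $X$ and its dual. The whole category generated by $X$ was classified by Edie-Michell under a commutativity assumption, and without it when the dimension is the golden ratio. We remove the assumption for every diagram of norm greater than $\sqrt3$ except $E_6$. The answer involves binary cyclic codes. Apart from three exceptional series, and up to twisting by cocycles, all the categories arise from the $ADE$ categories by a wreath version of tensor complexification.
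\end{abstract}

\maketitle

\section*{Introduction}

This article concerns unitary fusion categories $\cC$ generated by a single object $X$ of dimension $d(X)<2$. By the index theorem of Jones, $d(X)=2\cos(\pi/h)$ for an integer $h\ge3$. The tensor products of $X$ and its dual $\bar X$ are labelled by words in two colors. The alternating words are described by a subfactor of index less than four, and hence by a Dynkin diagram $\Gamma$ with Coxeter number $h$, the \emph{principal graph} of $X$. The problem is to describe all the other words.

We first recall what is known. For a self-dual generator, the answer is the $ADET$ classification coming from subfactor theory, see \cite{JMS14,KO02}. The braided case is due to Fr\"ohlich and Kerler \cite{FK93}. Starting from an observation of Morrison and Snyder, Edie-Michell \cite{EM20} found all the categories whose adjoint subcategory is generated by $X\otimes\bar X$. This covers the case $X\otimes\bar X\cong\bar X\otimes X$. He proposed there the problem of removing this assumption, and solved it for $h=5$ in \cite{EM22}, where wreath products enter the picture. That solution rests on the classification of quotients of the free product of two Fibonacci categories \cite{Liu15,IMP16}. The corresponding input for larger odd $h$ is described in \cite{EM22} as out of reach. For even $h$, the reduction to free products used there is not available at all, since it needs an invertible object of the same degree as $X$. Categories generated by Fibonacci objects were recently studied further by He and Liu \cite{HL26a,HL26b}.

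Our approach is modelled on Gromada's classification of globally colorized categories of partitions \cite{Gro18}. There, one first determines the \emph{part of degree zero}, formed by the words with equally many letters of both colors. The category is then rebuilt from this part and from a number $k$, the \emph{degree of reflection} of Tarrago and Weber \cite{TW18}. Finally, the result is recognized as a \emph{tensor complexification} \cite{TW17}, in which the generator is the product of a self-dual object and an invertible one.

Global colorization provides an isomorphism $X\otimes\bar X\cong\bar X\otimes X$, which we do not have. Our main task is to show that the finiteness of $\cC$ provides a substitute. The subcategory generated by $\bar X\otimes X$ can be moved through $X$ repeatedly until it becomes the subcategory generated by $X\otimes\bar X$, and all the copies met on the way commute. They generate the part of degree zero.

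Denote by $\cE$ the even part of the $ADE$ category with graph $\Gamma$ and by $\Fib$ the unitary Fibonacci category.

\begin{customthm}{A}[Theorem \ref{T.class}]
Let $\cC$ be a unitary fusion category generated by an object $X$ with $\sqrt3<d(X)<2$ and with principal graph $\Gamma\ne E_6$. Then $\cC$ is a $\Z_k$-graded extension of
\begin{itemize}
\item $\cE^{\boxtimes N}$, if $\Gamma$ is $A_{2n}$, $E_8$, or $D_{2n}$ with $n\ge4$,
\item the de-equivariantization of $\cE^{\boxtimes N}$ by a binary cyclic code, if $\Gamma=A_{2n+1}$,
\item $\Fib^{\boxtimes N}$, if $\Gamma=D_6$.
\end{itemize}
The categories that occur are exactly the cyclic extensions whose parts of degree zero and one are listed in Table \ref{tab}.
\end{customthm}

We then determine these extensions.

\begin{customthm}{B}[Theorem \ref{T.wreath}]
In the first six rows of Table \ref{tab}, an extension exists exactly for the values of $k$ in the last column. It is unique up to twisting by a $3$-cocycle and, in the second row, by a $2$-cohomology class from a group of order at most two. In the first four rows it is, up to these twists, a wreath $k$-complexification of an $ADE$ category.
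\end{customthm}

For example, if $h\ge7$ is odd, then $\cC$ is a cocycle twist of $\cE^{\boxtimes N}\rtimes\Z_k$ with $N\mid k$. Together with \cite{EM22}, the theorems solve the problem in the unitary setting for all principal graphs other than $A_3$, $A_5$, $D_4$ and $E_6$. These four graphs are not treated here. In one series, the last row of the table, we describe the admissible $k$ only by a cohomological condition.

Sections \ref{S.fusion} and \ref{S.small} fix the notation and collect the results that we quote. The part of degree zero is determined in Section \ref{S.zero}, which is the core of the paper. Theorem~A is proved in Section \ref{S.class} and Theorem~B in Section \ref{S.wreath}.

\section{Fusion categories}\label{S.fusion}

Our general reference is \cite{EGNO15}. All categories are defined over $\C$.

\subsection{Notation}
We write $yz$ for $y\otimes z$ and $\bar y$ for the dual of $y$. We write $y\le z$ if $y$ is isomorphic to a direct summand of $z$, and we put $\langle y,z\rangle:=\dim\Hom(y,z)$. Frobenius reciprocity reads
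$$\langle yz,w\rangle=\langle z,\bar yw\rangle=\langle y,w\bar z\rangle.$$
A \emph{subcategory} always means a full fusion subcategory. For a subcategory $\cA$, we denote by $\Irr\cA$ the set of its simple objects up to isomorphism and put $\dim\cA:=\sum_{c\in\Irr\cA}d(c)^2$. For an object $y$, we denote by $\cA y$ the set of simple summands of the objects $cy$ with $c\in\cA$. The symbols $y\cA$ and $\cA\cB$ have the analogous meaning.

\subsection{Commuting subcategories}
A \emph{half-braiding} of an object $y$ with a subcategory $\cA$ is a natural family of isomorphisms $cy\to yc$, $c\in\cA$, which is multiplicative in $c$. The objects of $\cC$ equipped with such a half-braiding form a rigid tensor category. For $\cA=\cC$, it is the center $\cZ(\cC)$.

We say that subcategories $\cA_1,\dots,\cA_r$ \emph{commute} if their inclusions extend to a tensor functor $\cA_1\boxtimes\dots\boxtimes\cA_r\to\cC$. Such a functor equips the objects of $\cA_j$ with half-braidings with $\cA_i$ for $i\ne j$, and it is determined by them up to isomorphism. In this case $\cA_1\cdots\cA_r$ is the set of simple objects of a subcategory, which we denote by the same symbol.

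\subsection{Dominant functors}
A tensor functor $\Phi\colon\cB\to\cC$ is \emph{dominant} if every simple object of $\cC$ is a summand of some $\Phi(y)$.

\begin{thm}[\cite{BN11}]\label{T.BN}
Let $\Phi\colon\cB\to\cC$ be a dominant tensor functor between fusion categories and let $I$ be the image of $\one$ under its right adjoint. Then $I$ is a connected separable commutative algebra in $\cZ(\cB)$. The category $\cC$ is tensor equivalent to the category $\cB_I$ of $I$-modules in $\cB$, and $\Phi$ corresponds to the free module functor.
\end{thm}

An autoequivalence $\theta$ of $\cC$ is a \emph{lift} of an autoequivalence $\theta_0$ of $\cB$ if $\theta\Phi\cong\Phi\theta_0$ as tensor functors. By the uniqueness of adjoints, the lifts are the functors induced by the algebra isomorphisms $\theta_0(I)\to I$ in $\cZ(\cB)$.

\subsection{Cyclic extensions}
A \emph{$\Z_k$-extension} of $\cB$ is a faithfully graded fusion category $\bigoplus_{j\in\Z_k}\cC_j$ with $\cC_0=\cB$. Each $\cC_j$ is an invertible $\cB$-bimodule category. The classes of such bimodules form the finite group $\BrPic(\cB)$.

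\begin{thm}[\cite{ENO10}]\label{T.ENO}
The group $\BrPic(\cB)$ is isomorphic to the group of braided autoequivalences of $\cZ(\cB)$. Let $U$ be the group of invertible objects of $\cZ(\cB)$ and let $\cM\in\BrPic(\cB)$. A $\Z_k$-extension with $\cC_1\cong\cM$ exists if and only if the order of $\cM$ divides $k$ and an obstruction in $H^3(\Z_k,U)$ vanishes. The obstruction is pulled back from $\BrPic(\cB)$. Any two such extensions differ by a twist by a class in $H^2(\Z_k,U)$ and a twist of the associator by a class in $H^3(\Z_k,\C^\times)$.
\end{thm}

The second obstruction of \cite{ENO10} does not appear, because $H^4(\Z_k,\C^\times)=0$. Graded extensions of unitary fusion categories are unitary. This follows from \cite[Theorem 5.17]{GHR13} and the unique unitarizability of module categories and equivalences \cite{Reu23,CFH24}.

\section{Generators of small dimension}\label{S.small}

From now on, $\cC$ is a unitary fusion category generated by an object $X$ with $1<d(X)<2$. Such an object is simple.

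\subsection{The degree of reflection}
For a word $w$ in the letters $X$ and $\bar X$, let $\deg w$ be the number of letters $X$ minus the number of letters $\bar X$. The degrees of the words with $\one\le w$ form a subgroup $k\Z\subset\Z$, where $k\ge0$. We call $k$ the \emph{degree of reflection}. Let $\cC_j$ be the class of direct sums of summands of the words of degree $j$ modulo $k$. The following is the counterpart of \cite[Lemma 3.8]{Gro18}.

\begin{lem}\label{L.degree}
We have $k\ge1$, and $\cC$ is a $\Z_k$-extension of $\cC_0$. Every simple object of $\cC_0$ is a summand of a word of degree zero.
\end{lem}
\begin{proof}
If words $w$ and $w'$ have a common summand, then $\one\le w\bar w'$, so their degrees agree modulo $k$. Thus $\cC$ is faithfully graded by $\Z/k\Z$, which must be finite. If $k$ divides $\deg w$, choose a word $w'$ of degree $-\deg w$ with $\one\le w'$. Then $w\le ww'$.
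\end{proof}

\subsection{The $ADE$ categories}\label{ss.ADE}
Write
$$X\bar X=\one\oplus a,\qquad \bar XX=\one\oplus a',$$
and let $\cL$ and $\cR$ be the subcategories generated by $a$ and by $a'$. Note that $\cL X=X\cR$, since both sets consist of the summands of the alternating words $X\bar X\cdots X$. The classification of subfactors of index less than four gives the following.

\begin{thm}[see \cite{JMS14,KO02}]\label{T.ADE}
There is a $\Z_2$-graded unitary fusion category $\cD=\cE\oplus\cD_1$, generated by a self-dual object $x\in\cD_1$, such that $X$ and $x$ have isomorphic standard invariants. The fusion graph $\Gamma$ of $x$ is $A_n$, $D_{2n}$, $E_6$ or $E_8$. In particular, $\cL\simeq\cE\simeq\cR$, and the first equivalence can be chosen to map the algebra $X\bar X$ to $x\bar x$.
\end{thm}

One category $\cD$ suffices for each graph of type $A$ or $D$. For each graph of type $E$, two complex conjugate ones are needed.

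\emph{In the rest of the paper, we assume that $d(X)>\sqrt3$, that is, $h\ge7$, and that $\Gamma\ne E_6$.}

Let $V_0=\one$, $V_1=x$, $V_2,\dots,V_{h-2}$ be the objects of $\cD$ given by the Jones--Wenzl projections. They satisfy
\begin{equation}\label{eq.fusion}
V_2V_1=V_1\oplus V_3,\qquad V_2V_2=\one\oplus V_2\oplus V_4,\qquad V_2V_3=V_1\oplus V_3\oplus V_5.
\end{equation}
We use the following known properties of these categories, see \cite{KO02,EM18,EM20}.
\begin{itemize}
\item[(P1)] If $\Gamma\ne D_6$, then $V_2$ and $V_4$ are simple and non-isomorphic, and each of them generates $\cE$. They have equal dimensions only for $\Gamma=A_7$, where $V_4=gV_2$ with $g=V_6$ invertible.
\item[(P2)] If $\Gamma=D_6$, then $\cE=\Fib\boxtimes\Fib$ and $V_2$ is the product of the two Fibonacci objects. If $\mu$ is either of them, then $\mu x\cong x\mu\cong V_3$.
\item[(P3)] For $A_{2n}$, and for $D_{2n}$ with $n\ge4$, the category $\cE$ has no non-trivial proper subcategory. For $E_8$, it has exactly one, which is equivalent to $\Fib$. In these cases, it has no non-trivial invertible objects.
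\item[(P4)] In type $A$, the category $\cD$ is braided. For $A_{2n+1}$, the only non-trivial proper subcategory of $\cE$ is generated by $g:=V_{2n}$. This object has order two and self-braiding $(-1)^n$.
\item[(P5)] For $D_{2n}$, the group $\Z_2$ acts on $\cD$ by the \emph{flip}, which fixes $x$ and exchanges the two short legs of the graph. The category $\cE$ is modular, and the bimodule $\cD_1$ acts on $\cZ(\cE)=\cE\boxtimes\cE^{\rm rev}$ by the flip on one factor.
\item[(P6)] The group $\Aut(\cE)$ of tensor autoequivalences is $\Z_2$ for $A_7$ and $S_3$ for $D_{10}$. It is generated by the flip for the other $D_{2n}$, and it is trivial in all remaining cases. In type $D$, all its elements are braided. The group $\Aut(\Fib)$ is trivial.
\end{itemize}

\subsection{Codes and the standard bimodules}\label{ss.standard}
Let $\Gamma=A_{2n+1}$. For $v\in\F_2^N$, put $g^v:=g^{v_1}\boxtimes\dots\boxtimes g^{v_N}\in\cE^{\boxtimes N}$. Its self-braiding is $(-1)^{n|v|}$, where $|v|$ is the weight of $v$. Let $K\subset\F_2^N$ be a subgroup. By the classification of algebras in pointed braided categories, the object
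$$I_K:=\bigoplus_{v\in K}g^v$$
is a separable commutative algebra if and only if all its summands have self-braiding one. The algebra structure is then unique up to isomorphism, and its automorphism group is the dual group $\hat K$.

We call $K$ \emph{even} if all its vectors have even weight, and \emph{cyclic} if it is invariant under the cyclic shift. We call it \emph{admissible} if it contains no vector of weight one and, in case $n$ is odd, it is even. For the other graphs, only $K=0$ is admissible, and $I_0:=\one$.

For an admissible $K$, define
$$\cG:=(\cD^{\boxtimes N})_K,\qquad\cG_0:=(\cE^{\boxtimes N})_K,$$
where the subscript denotes the category of $I_K$-modules. For $\Gamma=D_6$, we put instead
$$\cG:=\cD\boxtimes\Fib^{\boxtimes(N-2)},\qquad\cG_0:=\Fib^{\boxtimes N}\qquad(N\ge2).$$
The category $\cG$ is graded by $\Z_2^N$, or by $\Z_2$ in the case $D_6$, with trivial part $\cG_0$. Each factor embeds fully faithfully into $\cG$, since $K$ has no vector of weight one.

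Let $x_1\in\cG$ be the copy of $x$ in the first factor and let $\cM$ be the homogeneous part containing it. For $\theta\in\Aut(\cG_0)$, we denote by $\cM_\theta$ the invertible $\cG_0$-bimodule obtained from $\cM$ by letting $y$ act on the right as $\theta(y)$.

\section{The part of degree zero}\label{S.zero}

In this section we show that $\cC_0$ is one of the categories $\cG_0$. The first two subsections apply to any unitary fusion category.

\subsection{Free objects}

\begin{defn}
Let $\cA$ be a subcategory. A simple object $y$ is \emph{left $\cA$-free} if $y\bar y$ contains no non-trivial simple object of $\cA$. It is \emph{right $\cA$-free} if the same holds for $\bar yy$. For self-dual $y$, we just say \emph{$\cA$-free}. A non-invertible simple object $w$ is \emph{good for $\cA$} if every non-trivial simple summand of $w\bar w$ generates $\cA$.
\end{defn}

Two observations will be used without reference. If a simple object $yw$ is left $\cA$-free, then so is $y$, because $y\bar y\le yw\bar w\bar y$. A self-dual object that is good for $\cA$ is $\cB$-free for every subcategory $\cB$ not containing $\cA$.

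The next lemma resembles the exchange condition for Coxeter groups. Arguments of this kind were used for words in Fibonacci objects in \cite{IMP16,Liu15,EM22}.

\begin{lem}\label{L.exchange}
Let $y$ be simple, left $\cA$-free and right $\cB$-free.
\begin{enumerate}
\item The objects $cy$ with $c\in\Irr\cA$ are simple and pairwise non-isomorphic. The same holds for the objects $yc'$ with $c'\in\Irr\cB$.
\item The relation $cy\cong yc'$ defines an isomorphism of fusion rings between a subcategory of $\cA$ and a subcategory of $\cB$. In particular, $y\cB\subset\cA y$ implies $\dim\cB\le\dim\cA$. If $\dim\cA=\dim\cB$, then either inclusion between $y\cB$ and $\cA y$ is an equality.
\item If $w$ is good for $\cB$, then $yw$ is simple. It is left $\cA$-free unless $y\cB\subset\cA y$.
\item If $\bar w$ is good for $\cA$, then $wy$ is simple. It is right $\cB$-free unless $\cA y\subset y\cB$.
\end{enumerate}
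\end{lem}
\begin{proof}
For (1), compute $\langle c_1y,c_2y\rangle=\langle\bar c_2c_1,y\bar y\rangle=\langle c_1,c_2\rangle$, and similarly on the right.

If $c_iy\cong yc_i'$ for $i=1,2$, then $c_1c_2y\cong yc_1'c_2'$. By (1), the relation matches the simple summands of $c_1c_2$ with those of $c_1'c_2'$, including multiplicities. It clearly preserves dimensions. This proves (2).

In (3), we have $\langle yw,yw\rangle=\langle\bar yy,w\bar w\rangle=1$, since $w\bar w\in\cB$. Suppose that $c\le yw\bar w\bar y$ for a non-trivial $c\in\Irr\cA$. Then $cy\le yw\bar w$, so $cy\cong yc'$ for a non-trivial simple $c'\le w\bar w$. This $c'$ generates $\cB$, and (2) gives $y\cB\subset\cA y$. Statement (4) follows by taking duals.
\end{proof}

\begin{lem}\label{L.product}
Let $\cA_1,\dots,\cA_r$ be commuting subcategories. Let $\cB\subset\cA_1\cdots\cA_r$ be a subcategory containing a self-dual object $w$ that is good for $\cB$. Then $\cB\subset\cA_i$ for some~$i$.
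\end{lem}
\begin{proof}
Suppose that $\cB\not\subset\cA_1$, so that $w$ is $\cA_1$-free. Choose simple objects $c\in\cA_1$ and $y\in\cA_2\cdots\cA_r$ with $w\le cy$. Then $y\le\bar cw$, and the latter object is simple. Hence $y\cong\bar cw$ and $\bar ww\le\bar yy$. This gives $\cB\subset\cA_2\cdots\cA_r$, and we conclude by induction.
\end{proof}

\subsection{Half-braidings}
We now pass from commutation in the fusion ring to commutation of subcategories. In this subsection, $e$ is a self-dual simple object with $e\le ee$, the subcategory generated by $e$ is denoted by $\cA$, and $\cB$ is a subcategory such that $e$ is $\cB$-free.

\begin{lem}\label{L.unique}
If $y,z\in\cB$ are equipped with half-braidings with $\cA$, then every morphism $y\to z$ is compatible with them. In particular, an object of $\cB$ has at most one half-braiding with~$\cA$.
\end{lem}
\begin{proof}
By rigidity, we may assume $y=\one$. Write $z=\one^{\oplus r}\oplus z'$ with $\langle\one,z'\rangle=0$. As $e$ is $\cB$-free, neither $ez'$ nor $z'e$ contains $e$. So the half-braiding $ez\to ze$ respects the decomposition, and on the first summand it is an invertible $r\times r$ matrix $P$. The half-braiding with $ee$ is given there by $P^2$. Naturality with respect to an embedding $e\to ee$ gives $P^2=P$, so $P$ is the identity. Hence every morphism $\one\to z$ is compatible with the half-braiding with $e$, and therefore with all of $\cA$.
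\end{proof}

\begin{lem}\label{L.exist}
Suppose that $\cB$ is generated by objects $b_i\bar b_i$, where each $b_i$ is simple, left and right $\cA$-free, and satisfies $\cA b_i=b_i\cA$. Then $\cA$ and $\cB$ commute.
\end{lem}
\begin{proof}
Let $b=b_i$. The functors $c\mapsto cb$ and $c\mapsto bc$ on $\cA$ are fully faithful and have the same essential image. So there are a linear autoequivalence $\varphi$ of $\cA$ and natural isomorphisms $cb\cong b\varphi(c)$. The composition
$$b\varphi(c_1c_2)\cong c_1c_2b\cong c_1b\varphi(c_2)\cong b\varphi(c_1)\varphi(c_2)$$
comes from a unique isomorphism $\varphi(c_1c_2)\cong\varphi(c_1)\varphi(c_2)$. This makes $\varphi$ a tensor functor for which the isomorphisms $cb\cong b\varphi(c)$ are multiplicative. Taking duals, we get multiplicative isomorphisms $\varphi(c)\bar b\cong\bar bc$. Hence $cb\bar b\cong b\varphi(c)\bar b\cong b\bar bc$ is a half-braiding.

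Consider the forgetful functor from the category of objects of $\cB$ with a half-braiding with $\cA$. It is fully faithful by Lemma \ref{L.unique}, so its image is closed under summands. The image is also closed under tensor products and contains the generators of $\cB$. So the functor is a tensor equivalence, and its inverse provides a tensor functor $\cA\boxtimes\cB\to\cC$ extending the inclusions.
\end{proof}

\subsection{Components and their distance}
We return to the generator $X$. It is good for $\cL$, and $\bar X$ is good for $\cR$. The finiteness of $\cC$ enters through the following lemma.

\begin{lem}\label{L.m}
There is $m_0\ge0$ such that $X^j$ is simple, left $\cR$-free and right $\cL$-free for all $j\le m_0$, and such that $\cR X^j=X^j\cL$ holds for $j=m_0$ but for no smaller $j$.
\end{lem}
\begin{proof}
The object $X^0=\one$ is simple and free. Suppose that $X^j$ is simple, left $\cR$-free and right $\cL$-free, and that $\cR X^j\ne X^j\cL$. Since $\dim\cL=\dim\cR$, neither set contains the other. By Lemma \ref{L.exchange}(3) and (4), the object $X^{j+1}$ is again simple, left $\cR$-free and right $\cL$-free. This cannot go on forever, because $d(X^j)$ tends to infinity.
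\end{proof}

Put $\cF:=\cE$ if $\Gamma\ne D_6$ and $\cF:=\Fib$ if $\Gamma=D_6$. A \emph{component} is a subcategory $\cA\subset\cC$ that is tensor equivalent to $\cF$. A \emph{generator} of $\cA$ is the image $b$ of $V_2$, or of the Fibonacci object in the case $D_6$, under such an equivalence. It is self-dual, it satisfies $b\le bb$, and it is good for $\cA$. Each of $\cL$ and $\cR$ is a component if $\Gamma\ne D_6$, and it contains exactly two components if $\Gamma=D_6$. In both cases, $a\le aa$, and $a$ is $\cB$-free whenever $\cB$ contains no component of $\cL$.

\begin{defn}
The \emph{distance} of a component $\cA$ is the least $m\le m_0$ such that $X^m$ is left $\cA$-free and $\cA X^m\subset X^m\cL$. If there is no such $m$, the distance is infinite.
\end{defn}

The components of distance zero are those contained in $\cL$. The components of $\cR$ have finite distance by Lemma \ref{L.m}. The following proposition is the central step of the classification.

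\begin{prop}\label{P.commute}
Let $\cA$ be a component of finite distance $m\ge1$ with generator $b$. Then $b$ is $\cL$-free and $\cL b=b\cL$.
\end{prop}
\begin{proof}
As $\cA\not\subset\cL$, the object $b$ is $\cL$-free.

\step{1}{The objects $bX^j$ with $j<m$ are simple and right $\cL$-free. For some $p<m$, the object $bX^p$ is also left $\cL$-free and satisfies $\cL bX^p=bX^p\cL$.}

For $j<m$, the object $X^j$ is left $\cA$-free and right $\cL$-free, and $\cA X^j\not\subset X^j\cL$. So the first claim follows from Lemma \ref{L.exchange}(4). The simple object $bX^m$ has the form $X^ml$ with $l\in\cL$. Since $m\ge1$ and $X$ is not left $\cL$-free, $bX^m$ is not left $\cL$-free. Hence there is $p<m$ such that $bX^p$ is left $\cL$-free while $bX^{p+1}$ is not. Now apply Lemma \ref{L.exchange}(3) and (2).

\smallskip
Fix a component $\cB\subset\cL$ with generator $\mu$. If $\Gamma\ne D_6$, we take $\mu=a$. Let $q\le p$ be the least number with $\cB bX^q\subset bX^q\cL$. If $q=0$ for every $\cB$, then $\cL b=b\cL$ by Lemma \ref{L.exchange}(2). So we assume $q\ge1$ and look for a contradiction. There is a simple object $\mu'\in\cL$ with
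\begin{equation}\label{eq.z}
z:=\mu bX^q\cong bX^q\mu'.
\end{equation}
The object $z$ is simple. By the second expression, it is not left $\cA$-free.

\step{2}{For some $j<q$, the object $y:=\mu bX^j$ is simple, left $\cA$-free and right $\cL$-free, and it satisfies $y\cL\subset\cA y$.}

By Lemma \ref{L.exchange}(4) and the choice of $q$, all the objects $\mu bX^j$ with $j<q$ are simple and right $\cL$-free. We claim that $\mu b$ is left $\cA$-free. The object $\mu$ is $\cA$-free, since $\cB\ne\cA$. If the claim failed, Lemma \ref{L.exchange}(3) would give $\mu b\cong c\mu$ for some $c\in\cA$. But then $\mu b$ would not be right $\cL$-free. This proves the claim.

As $z$ is not left $\cA$-free, there is $j<q$ such that $y=\mu bX^j$ is left $\cA$-free while $yX$ is not. Lemma \ref{L.exchange}(3) gives $y\cL\subset\cA y$.

\step{3}{Such an object $y$ cannot exist.}

For $\Gamma=D_6$, this follows from $\dim\cL>\dim\cA$. Let $\Gamma\ne D_6$. Then $y\cL=\cA y$, so there is a self-dual simple object $c\in\cA$ with $cy\cong ya$ and $d(c)=d(b)$. We compute $cz$ in two ways.

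Write $z=yXw$ with $w=X^{q-j-1}$. By \eqref{eq.fusion}, we have $aX=X\oplus Y$ for an object $Y$ with $Y\le aY$. Putting $t:=yYw$, we obtain
\begin{equation}\label{eq.t}
cz\cong z\oplus t,\qquad t\le ct.
\end{equation}

On the other hand, $z\cong bv$ with $v:=X^q\mu'$ by \eqref{eq.z}. The object $\mu'$ is the image of $a$ under an automorphism of the fusion ring of $\cL$, so it is good for $\cL$. Since $q<m$ and $\dim\cA=\dim\cL$, we have $X^q\cL\not\subset\cA X^q$. By Lemma \ref{L.exchange}(3), the object $v$ is simple and left $\cA$-free. By Lemma \ref{L.exchange}(1), we can therefore cancel $v$ in \eqref{eq.t}. That is, $t\cong t_0v$ for some $t_0\in\cA$ with
$$cb\cong b\oplus t_0,\qquad t_0\le ct_0.$$

In particular, $\langle c,bb\rangle=\langle cb,b\rangle$ is non-zero. By \eqref{eq.fusion} and (P1), this number equals one, so $b\not\le t_0$. Moreover, $c\cong ub$, where either $u=\one$, or $\Gamma=A_7$ and $u$ is the non-trivial invertible object of $\cA$. We have $u\le ubb\cong cb$, so $u\le t_0\le ct_0$. Frobenius reciprocity gives $b\cong cu\le t_0$, which is a contradiction.
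\end{proof}

\subsection{Moving components through the generator}
Let $\cB$ be the product of a commuting family of components of finite non-zero distance. By Lemma \ref{L.product}, it contains no component of $\cL$, so $a$ is $\cB$-free. By Proposition \ref{P.commute} and Lemma \ref{L.exist}, the subcategories $\cL$ and $\cB$ commute.

Consider the algebra $Q:=X\bar X\in\cL$. The functor $y\mapsto Xy\bar X$ is a tensor equivalence from $\cC$ to the category ${}_Q\cC_Q$ of $Q$-bimodules, and it maps $\cR$ onto ${}_Q\cL_Q$. Passing to $Q$-bimodules in the functor $\cL\boxtimes\cB\to\cC$, we thus get a tensor functor
\begin{equation}\label{eq.transport}
\cR\boxtimes\cB\simeq{}_Q(\cL\boxtimes\cB)_Q\longrightarrow{}_Q\cC_Q\simeq\cC,
\end{equation}
which restricts to the inclusion on $\cR$. Denote its restriction to $\cB$ by $T$. By construction, $XT(y)\bar X\cong yX\bar X$ as $Q$-bimodules, and hence
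$$XT(y)\cong yX\qquad\text{for }y\in\cB.$$
By Lemma \ref{L.unique}, the restriction of $T$ to one component does not depend on the rest of the family.

\begin{lem}\label{L.transport}
The functor $T$ is fully faithful. If $\cA$ is a component of finite distance $m\ge1$, then $T\cA$ is a component of finite distance that is not contained in $\cR$.
\end{lem}
\begin{proof}
Tensor functors between fusion categories are faithful. Since $X$ is left $\cB$-free,
$$\langle Ty,Ty'\rangle\le\langle XTy,XTy'\rangle=\langle yX,y'X\rangle=\langle y,y'\rangle,$$
so $T$ is full. Let $b$ be a generator of $\cA$. If $Tb\in\cR$, then $bX\in X\cR=\cL X$. This would give $b\le bX\bar X\in\cL$, which is false.

For a non-trivial $c\in\Irr\cA$, we have $\langle T(c)X^{m-1},X^{m-1}\rangle\le\langle cX^m,X^m\rangle=0$. So $X^{m-1}$ is left $T\cA$-free. Write $bX^m\cong X^ml$ with $l\in\Irr\cL$ and put
$$u:=T(b)X^{m-1},\qquad v:=X^{m-1}l.$$
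By Lemma \ref{L.exchange}(2), it remains to show that $u\cong v$. Both $Xu$ and $Xv$ are isomorphic to the simple object $bX^m$. Hence $u$ and $v$ are simple of equal dimension, and
$$1=\langle Xu,Xv\rangle=\langle u,v\rangle+\langle u,a'v\rangle.$$
If $v$ is left $\cR$-free, then $a'v$ is simple of larger dimension than $u$, and we are done.

For $\Gamma\ne D_6$, the object $l$ is good for $\cL$. As $m-1<m_0$, Lemma \ref{L.exchange}(3) shows that $v$ is left $\cR$-free.

Let $\Gamma=D_6$, so that $l$ is a Fibonacci object, and suppose that $v$ is not left $\cR$-free. Lemma \ref{L.exchange}(3), applied to $\cR$ and the component generated by $l$, gives $v\cong\rho X^{m-1}$ for a Fibonacci object $\rho\in\cR$. By (P2), we have $X\rho\cong lX$, so $bX^m\cong lX^m$. The components generated by $b$ and $l$ commute and intersect trivially, so they generate a subcategory $\cH\simeq\Fib\boxtimes\Fib$. We have just seen that $X^m$ is not left $\cH$-free. Choose $j<m$ such that $X^j$ is left $\cH$-free and $X^{j+1}$ is not. Since $\dim\cH=\dim\cL$, Lemma \ref{L.exchange} gives $\cH X^j=X^j\cL$. This contradicts the minimality of $m$.
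\end{proof}

\begin{prop}\label{P.family}
The category $\cC_0$ is the product of a commuting family $S$ of distinct components. This family contains the components of $\cL$, and each of its members is obtained from a component of $\cR$ by applying $T$ some number of times.
\end{prop}
\begin{proof}
Let $S_0$ be the set of components of $\cR$. Given a commuting family $S_j$ of components of finite distance, let $S_j^-$ consist of its members not contained in $\cL$, and put
$$S_{j+1}:=S_0\cup T(S_j^-).$$
This family commutes by \eqref{eq.transport}, and its members have finite distance by Lemma \ref{L.transport}. The sequence is increasing, so it stabilizes at a family $S=S_0\cup T(S^-)$. By Lemma \ref{L.transport}, the union is disjoint and $T$ is injective on $S^-$. Therefore $|S\setminus S^-|=|S_0|$, which means that $S$ contains all the components of $\cL$.

Let $\cH$ be the product of $S$ and let $\cB$ be the product of $S^-$. Then $\cH=\cL\cB=\cR\,T(\cB)$, so
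$$\cH X=\cL X\,T(\cB)=X\cR\,T(\cB)=X\cH.$$
Consequently, $\bar XyX$ and $Xy\bar X$ belong to $\cH$ for every $y\in\cH$. A non-empty word of degree zero is either a concatenation of two shorter such words, or it has the form $Xw\bar X$ or $\bar XwX$. By induction and Lemma \ref{L.degree}, we get $\cC_0\subset\cH$. The opposite inclusion follows from $\cR\subset\cC_0$ and $T(y)\le\bar XyX$.
\end{proof}

\subsection{Relations between the components}

\begin{prop}\label{P.zero}
For some $N$ and some admissible $K$, there is a tensor equivalence $\cC_0\simeq\cG_0$ that maps the algebra $X\bar X$ to $x_1\bar x_1$ and the members of $S$ to the $N$ factors.
\end{prop}
\begin{proof}
Enumerate $S=\{\cA_1,\dots,\cA_N\}$ starting with the components of $\cL$. Identify $\cL$ with $\cE$ as in Theorem \ref{T.ADE}, and identify the other components with $\cF$ arbitrarily. We obtain a dominant tensor functor $\Phi\colon\cF^{\boxtimes N}\to\cC_0$.

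Let $\cA_i'$ be the intersection of $\cA_i$ with the product of the other components. By Lemma \ref{L.product}, it is a proper subcategory of $\cA_i$. If $w_i\in\Irr\cA_i$ and $\one\le w_1\cdots w_N$, then $w_i\in\cA_i'$ for all $i$. So, if all the $\cA_i'$ are trivial, then $\Phi$ is fully faithful and hence an equivalence. This settles the graphs $A_{2n}$ and $D_{2n}$, including $D_6$.

Let $\Gamma=E_8$ and suppose that $\cA_i'\simeq\Fib$. By Lemma \ref{L.product}, we have $\cA_i'\subset\cA_j$ for some $j\ne i$. The commutation of $\cA_i$ and $\cA_j$ equips the objects of $\cA_i'$ with half-braidings with $\cA_i$, and also with half-braidings with $\cA_j$. These restrict to two mutually reverse braidings of $\cA_i'$. By Lemma \ref{L.unique}, the objects of the Fibonacci subcategory of $\cE$ have at most one half-braiding with $\cE$. Since $\cA_i\simeq\cE\simeq\cA_j$, the two braidings are equivalent. This is impossible, as the Fibonacci object has twist $e^{4\pi i/5}$ in one of them and $e^{-4\pi i/5}$ in the other. So $\Phi$ is again an equivalence.

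Finally, let $\Gamma=A_{2n+1}$ and put $K:=\{v\in\F_2^N\mid\Phi(g^v)\cong\one\}$. By (P4), the algebra $I$ of Theorem \ref{T.BN} has the underlying object $\bigoplus_{v\in K}g^v$. By Lemma \ref{L.unique}, applied to each factor and the subcategory generated by the invertible objects, its half-braiding is the one given by the braiding of $\cE^{\boxtimes N}$. Hence $I\cong I_K$, and $K$ is even if $n$ is odd. There is no vector of weight one in $K$, because $\Phi$ is fully faithful on each factor.
\end{proof}

\section{The classification}\label{S.class}

\subsection{The part of degree one}
We identify $\cC_0$ with $\cG_0$ by Proposition \ref{P.zero}. Thus $\cL$ is the first factor, or the product of the first two factors if $\Gamma=D_6$.

\begin{lem}\label{L.theta}
We have $\cC_1\cong\cM_\theta$, with $X$ corresponding to $x_1$, where $\theta$ is a lift of some $\theta_0\in\Aut(\cF)\wr S_N$. Every orbit of $\theta$ on the set of factors contains a factor of $\cL$.
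\end{lem}
\begin{proof}
As left module categories, both $\cC_1$ and $\cM$ are equivalent to the category of right $Q$-modules in $\cC_0$, with $X$ and $x_1$ corresponding to $Q$. Both bimodules are invertible. So their right actions are given by the two tensor equivalences
$$\cC_0\to{}_Q(\cC_0)_Q,\qquad y\mapsto Xy\bar X,\qquad y\mapsto x_1y\bar x_1.$$
Define $\theta$ by $Xy\bar X\cong x_1\theta(y)\bar x_1$. Then $\cC_1\cong\cM_\theta$.

The preimages of ${}_Q\cL_Q$ under the two equivalences are $\cR$ and $\cL$, so $\theta(\cR)=\cL$. If $y$ lies in a factor $\cA\not\subset\cL$, then $x_1y\bar x_1\cong yQ\cong XT(y)\bar X$ as $Q$-bimodules, by the uniqueness in Lemma \ref{L.unique}. Hence $\theta(T\cA)=\cA$. By Proposition \ref{P.family}, $\theta$ permutes the factors and every orbit contains a factor of $\cL$.

The restrictions of $\theta$ to the factors define an element $\theta_0\in\Aut(\cF)\wr S_N$ such that $\theta\Phi$ and $\Phi\theta_0$ agree on each factor. The half-braidings between distinct components are unique by Lemma \ref{L.unique}. Therefore $\theta\Phi\cong\Phi\theta_0$.
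\end{proof}

\begin{lem}\label{L.converse}
Conversely, let $\theta\in\Aut(\cG_0)$ permute the factors so that every orbit contains a factor of the subcategory generated by $x_1\bar x_1$. Then $\Z_k$-extensions of $\cG_0$ with part $\cM_\theta$ in degree one exist for some $k$. Each of them is a unitary fusion category generated by an object with principal graph $\Gamma$ and degree of reflection $k$.
\end{lem}
\begin{proof}
Let $p$ be the order of $\cM_\theta$ and let $U$ be as in Theorem \ref{T.ENO}. Every class in $H^3(\Z_p,U)$ is a cup product with the generator of $H^2(\Z_p,\Z)$. The inflation of this generator to $\Z_{p|U|}$ is divisible by $|U|$. So the obstruction vanishes for $k=p|U|$.

In any such extension, let $X$ be the object corresponding to $x_1$. The algebra $X\bar X$ is the internal endomorphism algebra of $x_1$, namely $x_1\bar x_1$. So $X$ has principal graph $\Gamma$. Moreover, $\bar XX\cong\theta^{-1}(\bar x_1x_1)$. For $y$ in a factor outside $\cL$, we have $yX\cong X\theta^{-1}(y)$ and hence $\theta^{-1}(y)\le\bar XyX$. Thus, the set of factors generated by the words of degree zero contains the factors of $\cL$ and is invariant under $\theta^{-1}$. So these words generate $\cG_0$, and the remaining claims follow.
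\end{proof}

\subsection{The classification theorem}

\begin{thm}[Theorem A]\label{T.class}
A unitary fusion category is generated by an object of dimension strictly between $\sqrt3$ and $2$ with principal graph $\Gamma\ne E_6$ if and only if it is a cyclic extension of $\cG_0$ with part $\cM_\theta$ in degree one, where $(\Gamma,\cG_0,\theta)$ is listed in Table \ref{tab}. Every entry of the table occurs.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
$\Gamma$ & $\cG_0$ & $\theta$ & $k$ is a multiple of\\
\hline
$A_{2n}$, $n\ge3$ & $\cE^{\boxtimes N}$ & $\sigma$ & $N$\\
$A_{2n+1}$, $n\ge3$ & $(\cE^{\boxtimes N})_K$ & a lift of $\sigma$ & $2N$\\
$D_{2n}$, $n\ge4$ & $\cE^{\boxtimes N}$ & $\sigma_\alpha$, $\alpha\in\Z_2$ & $2N$\\
$E_8$ & $\cE^{\boxtimes N}$ & $\sigma$ & $2N$\\
\hline
$D_6$ & $\Fib^{\boxtimes N}$, $N=N_1+N_2$ & $\pi$ or $(1\,2)\pi$ & $\lcm(N_1,N_2,N)$\\
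$D_{10}$ & $\cE^{\boxtimes N}$ & $\sigma_\alpha$, $\alpha\in S_3\setminus\Z_2$ & $6N$\\
$A_7$ & $(\cE^{\boxtimes N})_K$ & a lift of $\sigma_\alpha$, $\alpha\ne1$ & $(*)$\\
\hline
\end{tabular}
\medskip
\caption{Unitary fusion categories with a small generator}\label{tab}
\end{table}

The notation of the table is as follows. The numbers $N$, $N_1$, $N_2$ are positive integers. For $\alpha\in\Aut(\cE)$, we put
$$\sigma_\alpha(y_1\boxtimes\dots\boxtimes y_N):=\alpha(y_N)\boxtimes y_1\boxtimes\dots\boxtimes y_{N-1},$$
and $\sigma$ is the plain shift. The group $\Z_2$ in type $D$ is generated by the flip. In the row $E_8$, both complex conjugate categories are allowed. The permutation $\pi\in S_N$ has two cycles, one of length $N_1$ containing $1$ and one of length $N_2$ containing $2$.

The code $K$ is admissible and cyclic. Equivalently, it is the ideal of $\F_2[t]/(t^N-1)$ generated by a divisor $f\ne1$ of $t^N-1$, with $f(1)=0$ if $n$ is odd. It suffices to consider two lifts if $(1,\dots,1)\in K$, and one lift otherwise.

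The last column is established in Section \ref{S.wreath}. In the row marked $(*)$, the admissible $k$ are those given by the criterion of Theorem \ref{T.ENO}, which we do not evaluate.

\begin{proof}[Proof of Theorem \ref{T.class}]
By Lemma \ref{L.converse}, every entry occurs, and all the corresponding extensions have a generator of the required kind. By Lemma \ref{L.degree}, Proposition \ref{P.zero} and Lemma \ref{L.theta}, it remains to bring $\theta$ into the listed form. We may renumber the factors outside $\cL$. We may also conjugate $\theta$ by any autoequivalence of $\cG_0$ that extends to the $\Z_2$-graded category $\cG_0\oplus\cM$ and fixes $x_1$.

For $\Gamma=D_6$, the autoequivalence $\theta$ is a permutation, each cycle of which contains $1$ or $2$. Either $\theta$ or $(1\,2)\theta$ has these two points in different cycles. This gives the fifth row.

For $\Gamma\ne D_6$, the permutation underlying $\theta_0$ is an $N$-cycle, and we may assume that it is the shift. Autoequivalences of the factors $2,\dots,N$ preserve $I_K$ up to isomorphism, so they lift to $\cG_0\oplus\cM=(\cD\boxtimes\cE^{\boxtimes(N-1)})_K$ and fix $x_1$. Conjugating by them, we achieve $\theta_0=\sigma_\alpha$ for some $\alpha\in\Aut(\cE)$. The possible $\alpha$ are listed in (P6).

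Since $\theta_0$ has a lift, the code $K$ is cyclic. The isomorphisms $\theta_0(I_K)\to I_K$ form a torsor over $\hat K$. Conjugation by $\chi\in\hat K$ changes such an isomorphism by $\chi\cdot(\chi\circ\sigma)$. The quotient of $\hat K$ by these elements is dual to the group of shift-invariant vectors of $K$. That group has order two if $(1,\dots,1)\in K$, and it is trivial otherwise.
\end{proof}

\begin{rem}
The categories found in \cite{EM20} are those with $\cC_0=\cL$, that is, with $N=1$, or $N=2$ in the case $D_6$. For $N=1$, the last two rows give the series built there from the quantum subgroups $\cE_{16,6}$ and $\cE_4$. As in \cite{EM20}, we do not claim that different parameters always give inequivalent categories.
\end{rem}

\begin{rem}
The assumption on $\Gamma$ is needed in Proposition \ref{P.commute}. For $A_3$, $A_5$, $D_4$ and $E_6$, the object $V_2$ is not good. For $A_4$, the inequality $V_3\le V_2V_3$ fails. In that case the proposition itself is false, as the category $\mathcal{TT}_3\rtimes\Z_2$ of \cite{EM22} shows.
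\end{rem}

\section{Construction of the categories}\label{S.wreath}

The tensor $k$-complexification \cite{TW17,Gro18} replaces a self-dual generator $x$ by $xs$, where $s$ is an invertible object of order $k$ commuting with everything. We let $s$ act non-trivially, as in the wreath products of \cite{EM22}.

\subsection{The wreath complexification}
Consider one of the rows two to four of Table \ref{tab}. There, $\theta$ extends to an action of $\Z_{2N}$ on $\cG$. For $E_8$ this is clear. For $D_{2n}$, the group $\Z_2\wr\Z_N$ acts on $\cD^{\boxtimes N}$. For $A_{2n+1}$, the lift $\theta$ is given by an algebra isomorphism $\sigma(I_K)\to I_K$. Its $N$-th iterate lies in $\hat K$, so its $2N$-th iterate is the identity.

In the first row, $\cD_1$ contains the invertible object $V_{h-2}$. As $\cD$ is braided, $\cD_1$ is the trivial $\cE$-bimodule, with $x$ corresponding to $V_{h-3}\in\cE$. In this row, we therefore replace $\cD$ by $\cE$ and $x$ by $V_{h-3}$. Then $\theta$ is an action of $\Z_N$ on $\cG=\cE^{\boxtimes N}$.

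\begin{defn}
Let $k$ be a multiple of $2N$, or of $N$ in the first row. Form the crossed product $\cG\rtimes\Z_k$, generated by $\cG$ and an invertible object $s$ of order $k$ with $sy\cong\theta(y)s$. Its subcategory generated by $X:=x_1s$ is called a \emph{wreath $k$-complexification} of $\cD$.
\end{defn}

For $N=1$ and trivial $\theta$, this is the categorical form of the tensor $k$-complexification.

\subsection{The extensions}

\begin{thm}[Theorem B]\label{T.wreath}
In the first six rows of Table \ref{tab}, a $\Z_k$-extension of $\cG_0$ with part $\cM_\theta$ in degree one exists if and only if $k$ is a multiple of the number in the last column. It is unique up to a twist of the associator by $H^3(\Z_k,\C^\times)$, except in the second row with $K$ even, where it can also be twisted by $H^2(\Z_k,\F_2^N/K)\cong\Z_2$. In the first four rows, the wreath $k$-complexification is such an extension.
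\end{thm}
\begin{proof}
We apply Theorem \ref{T.ENO}.

\step{1}{In the first four rows, the wreath $k$-complexification is an extension of the required kind.}

We have $X^j\cong x_1\theta(x_1)\cdots\theta^{j-1}(x_1)s^j$. In the rows two to four, the object $\theta^i(x_1)$ is odd exactly in the factor $i+1$ modulo $N$. So $X^j\in\cG_0s^j$ if and only if $2N$ divides $j$. In all four rows, $X^k\in\cG_0$, and the summands of the objects of $\cG_0X^j$, $j\in\Z_k$, form a $\Z_k$-extension of $\cG_0$. Its part of degree one is $\cM s\cong\cM_\theta$. It is generated by $X$ according to Lemma \ref{L.converse}.

\step{2}{The theorem holds in the second row.}

Let $w=w_1\boxtimes\dots\boxtimes w_N$ be a simple object of $\cD^{\boxtimes N}$ with stabilizer $K_w\subset K$. Let $y\in\cG$ be a simple summand of the free module on $w$. The underlying object of $y$ contains the whole $K$-orbit of $w$, so the dimension of $y$ in $\cG$ is at least $d(w)/|K_w|$. The group $K_w$ is supported on the coordinates with $w_i=V_n$, and $d(V_n)=1/\sin(\pi/h)>2$. Hence $y$ can be invertible only if $w$ is invertible.

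So the invertible objects of $\cG$ lie in $\cG_0$ and form the group $\F_2^N/K$. By Step 1, the $j$-th power of $\cM_\theta$ contains no invertible object for $0<j<2N$, and it is trivial for $j=2N$. This determines the admissible $k$.

Every invertible object of $\cG_0$ has a half-braiding coming from the braiding, and it is unique by Lemma \ref{L.unique}. Thus $U=\F_2^N/K$, with $\Z_k$ acting by the shift. Since $2N$ divides $k$, the norm map of this action is zero. So $H^2(\Z_k,U)$ is the group of shift-invariant elements of $U$. It has the same order as $U/(1+\sigma)U$. As $(1+\sigma)\F_2^N$ consists of the vectors of even weight, this order is two if $K$ is even and one otherwise.

\step{3}{The theorem holds in the other five rows.}

Here, $\cG_0$ has no non-trivial invertible objects. By Lemma \ref{L.unique}, neither has its center. So $U$ is trivial, and we only have to compute the order of $\cM_\theta$.

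Let $\Gamma\ne D_6$. The bimodule $\cM_\theta$ acts on $\cZ(\cE)^{\boxtimes N}$ as a cyclic shift, composed in one factor with the action of the twisted $\cE$-bimodule $(\cD_1)_\alpha$. Its order is therefore $N$ times the order of $(\cD_1)_\alpha$. In the first row, the latter order is one. In the third and fourth rows, it divides two by Step 1, and it is not one because $\cD_1$ has no invertible objects. In the sixth row, (P5) and (P6) show that $(\cD_1)_\alpha$ acts on $\cE\boxtimes\cE^{\rm rev}$ by two elements of $S_3$, namely $\alpha$ and its product with the flip. They have opposite signs and neither is the identity. So the order is six.

For $\Gamma=D_6$, we have $\cZ(\cG_0)=\Fib^{\boxtimes N}\boxtimes(\Fib^{\rm rev})^{\boxtimes N}$. By (P5), $\cM_\theta$ permutes the factors of one half with the cycle type of $\pi$, and those of the other half with the cycle type of $(1\,2)\pi$. The latter is an $N$-cycle, so the order is $\lcm(N_1,N_2,N)$.
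\end{proof}

For odd $h$, the only possible graph is $A_{h-1}$, and the wreath complexification is the whole crossed product. So we obtain the following.

\begin{cor}
Let $h\ge7$ be odd and let $\cE$ be the even part of $A_{h-1}$. The unitary fusion categories generated by an object of dimension $2\cos(\pi/h)$ are exactly the categories $\cE^{\boxtimes N}\rtimes\Z_k$, where $N$ divides $k$, the group acts by the cyclic shift, and the associator is twisted by a class in $H^3(\Z_k,\C^\times)$.
\end{cor}

\begin{rem}
For even $h$, the part of degree zero need not be a tensor power of $\cE$. The second row gives an example for every non-zero admissible cyclic code. Another example comes from the fifth row with $N_1=1$ and $N_2=2$. It is a $\Z_6$-extension of $\Fib^{\boxtimes3}$ generated by an object of dimension $2\cos(\pi/10)$.
\end{rem}

\end{document}
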